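\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Lipschitz estimate across an interface]{A short proof of the uniform
Lipschitz estimate for a periodic transmission problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Zhuge's uniform Lipschitz estimate for elliptic
systems in two periodic media, with unrelated cells and scales, that meet along
a $C^{1,\alpha}$ interface. We approximate the solution at each scale by
mollifying it, and we sum the differences of consecutive approximations. No
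two-scale expansion, excess decay or Schauder theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
When two materials are bonded along a surface, the gradient of the temperature
or of the displacement usually jumps there. One would like to know that it stays
bounded. For piecewise H\"older coefficients this goes back to Y.~Li and
M.~Vogelius \cite{LV00} and to Y.~Li and L.~Nirenberg \cite{LN03}. Sharp
Schauder estimates are in \cite{Dong12}, and a prescribed jump of the flux is
treated in \cite{CSS20,Dong20}.

If each material is itself a fine periodic composite, the bound should not
depend on the periods. For a single medium this is the theorem of M.~Avellaneda
and F.~Lin \cite{AL87}. Flat interfaces were studied by M.~Josien \cite{Jo19}
and by M.~Josien and C.~Raithel \cite{JR19}. J.~Zhuge \cite{Zh20} then allowed a
curved interface, transmission data and two different microscopic scales. The
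purpose of this paper is to give a simpler proof of the main theorem of that
work, \cite[Theorem 1.2]{Zh20}.

\subsection{Assumptions and main result}
Let $\Omega=B_1\subset\R^d$, $d\ge2$, be divided into open sets $\Omega_\pm$ by
a $C^{1,\alpha}$ hypersurface $S\ni0$, where $0<\alpha<1$. Let $n$ be the unit
normal pointing into $\Omega_-$. The $C^{1,\alpha}$ character of $S$ is a pair
$(r_0,K)$ with the following property. At each $z\in S\cap B_{3/4}$ there are
orthonormal coordinates $(x',x_d)$ centered at $z$ such that, within
$Q=\{|x'|<r_0,\ |x_d|<r_0\}$,
\begin{equation}\label{graph}
\Omega_\pm=\{\pm(x_d-\psi(x'))>0\},\qquad
\psi(0)=0,\quad\nabla\psi(0)=0,\quad[\nabla\psi]_{C^\alpha}\le K.
\end{equation}
We decrease $r_0$ so that $r_0\le1/8$ and $Kr_0^\alpha\le1/2$.

A measurable tensor $A=(a_{ij})_{1\le i,j\le d}$ with $m\times m$ blocks
$a_{ij}$ is called elliptic if
\begin{equation}\label{elliptic}
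A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad|A\xi|\le\Lambda|\xi|
\qquad\text{for all }\xi\in\R^{d\times m}.
\end{equation}
Symmetry is not assumed. Let $A_\pm$ be elliptic and $Y_\pm$-periodic, where
$Y_\pm$ are arbitrary parallelotopes. As in \cite{Zh20} the cells are fixed, so
that $\e_\pm$ below measure the microscopic scales. Our constants depend on the
cells only through an upper bound $L$ for their diameters.

Set $A^\e(x)=A_\pm(x/\e_\pm)$ and $h=h_\pm$ in $\Omega_\pm$, and consider
\begin{equation}\label{TP}
\left\{
\begin{aligned}
\nabla\cdot(A^\e\nabla u)&=\nabla\cdot h&&\text{in }\Omega\setminus S,\\
u_+&=u_-&&\text{on }S,\\
n\cdot(A^\e\nabla u)_+-n\cdot(A^\e\nabla u)_-&=g&&\text{on }S.
\end{aligned}\right.
\end{equation}
We assume $h_\pm\in C^\alpha(\overline{\Omega_\pm};\R^{d\times m})$ and
$g\in C^\alpha(S;\R^m)$, and we write
\[
N=\sum_\pm[h_\pm]_{C^\alpha(\Omega_\pm)}+\norm{g}_{C^\alpha(S)}.
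\]

\begin{theorem}[Zhuge]\label{thm.Lip}
Let $0<\e_+\le\e_-<1$ and let $u\in H^1(\Omega;\R^m)$ be a weak solution of
\eqref{TP}. Let $x_0\in B_{1/2}$ and $B_r(x_0)\subset\Omega$.
\begin{itemize}
\item[(i)] If $r>\e_-$, then
\begin{equation}\label{Lip}
\bigg(\fint_{B_r(x_0)}|\nabla u|^2\bigg)^{1/2}
\le C\big(\norm{\nabla u}_{L^2(\Omega)}+N\big),
\end{equation}
where $C=C(d,m,\Lambda,\alpha,r_0,K,L)$.
\item[(ii)] If $A_-\in C^\alpha$, then \eqref{Lip} holds for $r>\e_+$, and $C$
depends also on $[A_-]_{C^\alpha}$.
\item[(iii)] If $A_+,A_-\in C^\alpha$, then
$\norm{\nabla u}_{L^\infty(B_{1/2})}\le C(\norm{\nabla u}_{L^2(\Omega)}+N)$,
and $C$ depends also on $[A_\pm]_{C^\alpha}$.
\end{itemize}
\end{theorem}

In \cite{Zh20}, parts (i) and (ii) are stated for $x_0=0$.

\subsection{Ideas of the proof}
The proof in \cite{Zh20} follows the excess decay method of \cite{AS16,Sh17}. It
uses a Schauder theory for transmission problems, two convergence rates obtained
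from two-scale expansions and duality, a stability lemma for the interface, an
excess built on piecewise linear solutions, and an iteration lemma for three
coupled quantities. We replace all of these by two steps.

The first step is to mollify $u$. Away from $S$, the mollified flux is close to
a constant tensor times the mollified gradient. The rest of the ball is a thin
slab, which carries little energy. So in each ball $B_r$ the function $u$ is
close to a solution $v_r$ of a system whose coefficients and data depend only on
$x_d$. This one comparison homogenizes or freezes each medium, flattens $S$ and
freezes the data.

The second step uses linearity. The difference $v_r-v_{4r}$ solves the
homogeneous flat system and is small in $L^2$, so its gradient is small in
$L^\infty$. We add these differences and apply Gronwall's inequality. Only a
Lipschitz estimate for the flat system is needed. The errors have to be summable
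but need not be small, and the center need not lie on $S$. Hence the three parts
of the theorem are proved together.

Each ingredient has a precedent, and our contribution is their combination.
Absorbing $g$ into a source term is an idea of H.~Dong \cite{Dong20}.
Lemma~\ref{lem.flat} is the estimate for laminates of M.~Chipot,
D.~Kinderlehrer and G.~Vergara Caffarelli \cite{CKV86}; see also \cite{LN03}.
Lemma~\ref{lem.flux} is a quantitative form of the method of oscillating test
functions \cite{MT97}. That mollified solutions almost solve the homogenized
equation is used by S.~Armstrong, T.~Kuusi and J.-C.~Mourrat \cite{AKM17}.
Summing differences of approximating solutions comes from X.-J.~Wang's proof of
the Schauder estimates \cite{Wa06}. A Lipschitz criterion in which the error
peaks at the microscopic scale, as in \eqref{omega}, appears in
\cite[Section 2]{NWXZ26}. All lemmas are proved below. Apart from basic Sobolev
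space theory, the proof of Theorem~\ref{thm.Lip} quotes only the interior
Caccioppoli and Meyers inequalities. (The proof in \cite{Zh20} uses the global
Meyers inequality.)

Section 2 puts the problem in a local form. Section 3 treats the flat system and
Section 4 a single periodic medium. Theorem~\ref{thm.Lip} is proved in
Section 5. Section 6, which that proof does not use, recovers the Schauder
estimates of \cite{Zh20} as a by-product.

\section{Weak solutions}

As in \cite{Zh20}, $u\in H^1(\Omega;\R^m)$ is a weak solution of \eqref{TP} if
\begin{equation}\label{weak}
\int_\Omega(A^\e\nabla u-h)\cdot\nabla\phi
=\int_S(g-n\cdot h_++n\cdot h_-)\cdot\phi\,d\sigma
\qquad\text{for all }\phi\in C_0^\infty(\Omega;\R^m).
\end{equation}
A rigid change of coordinates replaces $A_\pm$ by rotated translates with the
same $\Lambda$, $L$ and H\"older seminorms. Put $R_0=r_0/2$.

\begin{lemma}\label{lem.local}
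Let $x_0\in B_{1/2}$. In suitable orthonormal coordinates centered at $x_0$,
there are $a\in\R$ and functions $f_\pm$ with
$\norm{f_\pm}_{C^\alpha(B_{R_0})}\le CN$ such that
\begin{gather}
\nabla\cdot(A^\e\nabla u-f)=0\quad\text{in }B_{R_0},
\qquad\text{where }f=f_\pm\text{ in }\Omega_\pm,\label{local}\\
B_r\cap\{\pm(x_d-a)>Kr^{1+\alpha}\}\subset\Omega_\pm
\qquad\text{for }0<r\le R_0.\label{slab}
\end{gather}
\end{lemma}

\begin{proof}
By the divergence theorem, \eqref{weak} is unchanged when a constant is added to
$h_+$ or to $h_-$. So we may assume $|h|\le CN$. If $B_{R_0}(x_0)$ lies in
$\Omega_\pm$, take $f_+=f_-=h$ and $a=\mp1$.

Otherwise let $z$ be a point of $S$ nearest to $x_0$, and use the coordinates
\eqref{graph} at $z$. Then $B_{R_0}(x_0)\subset Q$. In $Q$ define
\begin{equation}\label{def.f}
f=h-\mathbf 1_{\Omega_+}\,e_d\otimes G(x'),\qquad
G(x')=(g-n\cdot h_++n\cdot h_-)(x',\psi(x'))\sqrt{1+|\nabla\psi(x')|^2}.
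\end{equation}
For $\phi\in C_0^\infty(Q;\R^m)$ the right side of \eqref{weak} equals
\[
\int G(x')\cdot\phi(x',\psi(x'))\,dx'
=-\int_{Q\cap\Omega_+}G(x')\cdot\partial_d\phi\,dx,
\]
which gives \eqref{local}. The two pieces of $f$ have $C^\alpha$ norm at most
$CN$, and we extend them to $\R^d$ with a bound of the same form. Finally,
$x_0-z$ is normal to $S$, so $x_0=(0,-a)$ for some $a$. After the origin is
moved to $x_0$, the interface is $x_d=a+\psi(x')$. Since
$|\psi(x')|\le K|x'|^{1+\alpha}$, we obtain \eqref{slab}.
\end{proof}

We write
\[
\norm{w}_{x,r}=\bigg(\fint_{B_r(x)}|w|^2\bigg)^{1/2},\qquad
\norm{w}_r=\norm{w}_{0,r}.
\]
Let $A$ be any elliptic tensor and let $w\in H^1(B_r;\R^m)$ solve
$\nabla\cdot(A\nabla w-f)=0$ in $B_r$. The inequalities of Caccioppoli and
Meyers (\cite{Me63}; for systems, \cite[Chapter V]{Gi83}) state that
\begin{align}
\norm{\nabla w}_{r/2}&\le Cr^{-1}\norm{w}_r+C\norm{f}_{L^\infty(B_r)},
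\label{Cacc}\\
\bigg(\fint_{B_{r/2}}|\nabla w|^p\bigg)^{1/p}
&\le C\norm{\nabla w}_r+C\norm{f}_{L^\infty(B_r)},\label{Meyers}
\end{align}
for some $p>2$ and $C$ depending only on $d,m,\Lambda$.

\section{A basic Lipschitz estimate}

Let $\nabla'=(\partial_1,\dots,\partial_{d-1})$.

\begin{lemma}\label{lem.flat}
Let $A$ be elliptic and $f$ bounded, both depending only on $x_d$. If
$v\in H^1(B_r;\R^m)$ solves $\nabla\cdot(A\nabla v-f)=0$ in $B_r$, then
\[
\norm{\nabla v}_{L^\infty(B_{r/2})}\le Cr^{-1}\norm{v}_r+C\norm{f}_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Rescale to $r=1$ and put $E=\norm{v}_1+\norm{f}_{L^\infty}$. Difference
quotients of $v$ in $x'$ solve the system with $f=0$. Repeated use of
\eqref{Cacc} therefore gives
$\norm{\nabla(\nabla')^kv}_{L^2(B_{3/4})}\le C_kE$ for all $k\ge0$.

Let $F=A\nabla v-f$, with rows $F_1,\dots,F_d$, and let $V=(\nabla'v,F_d)$. Then
\begin{equation}\label{DV}
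\partial_iF=A\nabla\partial_iv\quad(i<d),\qquad
\partial_dF_d=-\sum_{i<d}\partial_iF_i .
\end{equation}
Thus $\nabla V$ is a linear function of $\nabla\nabla'v$, with bounded
coefficients depending only on $x_d$. It follows that every derivative of $V$ of
order at most $d$ that contains $\partial_d$ at most once is bounded by $CE$ in
$L^2(B_{3/4})$. Take $\eta\in C_0^\infty(B_{3/4})$ with $\eta=1$ in $B_{1/2}$.
Integrating once in each variable,
\[
\norm{\eta V}_{L^\infty}\le\norm{\partial_1\cdots\partial_d(\eta V)}_{L^1}\le CE.
\]
The remaining derivative is
\begin{equation}\label{normal}
\partial_dv=a_{dd}^{-1}\Big(F_d+f_d-\sum_{j<d}a_{dj}\partial_jv\Big),
\end{equation}
and $|a_{dd}^{-1}|\le\Lambda$ by \eqref{elliptic}.
\end{proof}

\section{Homogenization}

In this section $A$ is one elliptic $Y$-periodic tensor with
$\operatorname{diam}Y\le L$, $\e$ is a positive number, and $w^\e=w(\cdot/\e)$.
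Since $Y$ is an affine image of the unit cube, its Poincar\'e constant is at
most $C(d)L$.

We define the homogenized tensor $\widehat A$ through the adjoint cell problem.
For $\xi\in\R^{d\times m}$, the Lax--Milgram theorem gives a unique $Y$-periodic
$\chi\in H^1_{\rm loc}(\R^d;\R^m)$ of mean zero with
$\nabla\cdot A^*(\xi+\nabla\chi)=0$. Set
\[
\widehat A^*\xi=\fint_YA^*(\xi+\nabla\chi),\qquad
b=A^*(\xi+\nabla\chi)-\widehat A^*\xi .
\]
Then $b$ is periodic, divergence free and of mean zero. Testing the cell problem
with $\chi$ gives
\[
\widehat A^*\xi\cdot\xi=\fint_YA^*(\xi+\nabla\chi)\cdot(\xi+\nabla\chi)
\ge\Lambda^{-1}\fint_Y|\xi+\nabla\chi|^2\ge\Lambda^{-1}|\xi|^2 .
\]
Hence $(\fint_Y|\xi+\nabla\chi|^2)^{1/2}\le\Lambda^2|\xi|$, the tensor
$\widehat A$ is elliptic with constant $\Lambda^3$, and
\begin{equation}\label{cell}
\fint_Y\big(|\chi|^2+|\nabla\chi|^2+|b|^2\big)\le C|\xi|^2 .
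\end{equation}

Fix $0\le\varphi\in C_0^\infty(B_1)$ with $\int\varphi=1$, and let
$\varphi_t=t^{-d}\varphi(\cdot/t)$.

\begin{lemma}\label{lem.flux}
If $u\in H^1(B_t(x);\R^m)$ solves $\nabla\cdot(A^\e\nabla u-f)=0$ in $B_t(x)$,
then
\[
\big|\varphi_t*\big[(A^\e-\widehat A)\nabla u\big](x)\big|
\le C\frac\e t\norm{\nabla u}_{x,t}+C\norm{f}_{L^\infty(B_t(x))}.
\]
\end{lemma}

\begin{proof}
Rescale to $t=1$, and let $B=B_1(x)$ and $\zeta=\varphi(x-\cdot)$. We may assume
$\int_Bu=0$. We may also assume $\e\le1$, since otherwise the claim is trivial.
Fix $|\xi|=1$. The cells of the tiling by $\e Y$ that meet $B$ lie in
$B_{1+L}(x)$. By \eqref{cell}, the functions $\chi^\e$, $(\nabla\chi)^\e$ and
$b^\e$ have $L^2$ norm at most $C$ on the union of these cells. By the
definition of $b$,
\[
\int\zeta\,(A^\e-\widehat A)\nabla u\cdot\xi
=\int\zeta\,\nabla u\cdot b^\e-\int\zeta\,A^\e\nabla u\cdot(\nabla\chi)^\e
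=:I_1-I_2 .
\]

Testing $\nabla\cdot b^\e=0$ with $\zeta u$ gives $I_1=-\int b^\e\cdot W$, where
$W=\nabla\zeta\otimes u$ belongs to $H^1(\R^d)$ and is supported in $B$. On each
cell $b^\e$ has mean zero, so we may subtract from $W$ its mean over that cell.
Poincar\'e's inequality, first on the cells and then on $B$, yields
\[
|I_1|\le C\e\norm{\nabla W}_{L^2}\le C\e\norm{\nabla u}_{L^2(B)}.
\]

Testing the equation for $u$ with $\phi=\e\zeta\chi^\e$ gives
\[
I_2=\int f\cdot\nabla\phi-\e\int A^\e\nabla u\cdot(\nabla\zeta\otimes\chi^\e).
\]
Since $\norm{\nabla\phi}_{L^2}\le C$, we get
$|I_2|\le C\norm{f}_{L^\infty(B)}+C\e\norm{\nabla u}_{L^2(B)}$.
\end{proof}

\section{Uniform Lipschitz estimate}

We return to two media and work in the coordinates of Lemma~\ref{lem.local}. Fix
$0<s<R\le R_0$, and suppose that for each sign one of the following holds:
\begin{itemize}
\item[(H)] $\e_\pm\le s$. We homogenize this medium, setting
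$\overline A_\pm=\widehat A_\pm$.
\item[(F)] $\e_\pm\ge R$ and $A_\pm\in C^\alpha$. We freeze this medium, setting
$\overline A_\pm=A_\pm(0)$.
\end{itemize}
In case (F), constants may depend on $[A_\pm]_{C^\alpha}$, and periodicity is
not used. Let $\overline A=\overline A_\pm$ and $\bar f=f_\pm(0)$ in
$\{\pm(x_d-a)>0\}$. Then Lemma~\ref{lem.flat} applies to the system
\begin{equation}\label{flat}
\nabla\cdot(\overline A\nabla v-\bar f)=0 .
\end{equation}
Define
\begin{equation}\label{omega}
M(r)=\norm{\nabla u}_r+N,\qquad
\omega(r)=r^\alpha+\sum_\pm\min\Big\{\frac{\e_\pm}r,
\Big(\frac r{\e_\pm}\Big)^\alpha\Big\}\le3,
\end{equation}
and let $\gamma=\frac14-\frac1{2p}>0$, with $p$ as in \eqref{Meyers}.

\subsection{Approximation}

\begin{lemma}\label{lem.approx}
For each $r\in[s,R]$ there is a solution $v\in H^1(B_{r/4};\R^m)$ of
\eqref{flat} with
\[
\norm{u-v}_{r/4}\le Cr\,\omega(r)^\gamma M(r).
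\]
\end{lemma}

\begin{proof}
Let $\delta=\frac18\omega(r)^{1/2}<\frac14$, $t=\delta r$ and
$u_t=\varphi_t*u$. Then $\norm{u-u_t}_{r/4}\le C\delta rM(r)$. Let
$v\in u_t+H^1_0(B_{r/4};\R^m)$ solve \eqref{flat}, and in $B_{r/4}$ put
\[
D=\overline A\nabla u_t-\bar f-\varphi_t*(A^\e\nabla u-f).
\]
The last term is divergence free by \eqref{local}, so
$\nabla\cdot(\overline A\nabla(u_t-v))=\nabla\cdot D$. The energy estimate and
Poincar\'e's inequality give $\norm{u_t-v}_{r/4}\le Cr\norm{D}_{r/4}$. It
remains to prove
\begin{equation}\label{D}
\norm{D}_{r/4}\le C\delta^{\frac12-\frac1p}M(r).
\end{equation}

Since $r^\alpha\le\omega(r)\le C\delta$, the slab
$\Sigma=\{x\in B_{r/4}:|x_d-a|\le t+Kr^{1+\alpha}\}$ has measure at most
$C\delta r^d$. By the inequalities of H\"older, Young and Meyers,
\begin{equation}\label{D.in}
\norm{D}_{L^2(\Sigma)}
\le C|\Sigma|^{\frac12-\frac1p}\big(\norm{\nabla u}_{L^p(B_{r/2})}+r^{d/p}N\big)
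\le C\delta^{\frac12-\frac1p}r^{d/2}M(r).
\end{equation}

Now let $x\in B_{r/4}\setminus\Sigma$, and let $\pm$ be the sign of $x_d-a$. By
\eqref{slab} we have $B_t(x)\subset B_r\cap\Omega_\pm$, and so
\[
D(x)=\varphi_t*\big[(\overline A_\pm-A^\e)\nabla u+f_\pm-f_\pm(0)\big](x).
\]
In $B_t(x)$ we have $|f_\pm-f_\pm(0)|\le CNr^\alpha\le C\delta N$. In case (F)
we also have $|\overline A_\pm-A^\e|\le C(r/\e_\pm)^\alpha\le C\delta$ there. In
case (H) we apply Lemma~\ref{lem.flux} with the source $f_\pm-f_\pm(0)$, and
note that $\e_\pm/t\le\omega(r)/\delta=64\delta$. In both cases
\[
|D(x)|\le C\delta\big(\norm{\nabla u}_{x,t}+N\big).
\]
By Fubini's theorem,
$\int_{B_{r/4}}\norm{\nabla u}_{x,t}^2\,dx\le\int_{B_r}|\nabla u|^2$. Thus
$\norm{D}_{L^2(B_{r/4}\setminus\Sigma)}\le C\delta r^{d/2}M(r)$, which together
with \eqref{D.in} proves \eqref{D}.
\end{proof}

\subsection{Iteration and conclusion}

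\begin{proposition}\label{prop.sum}
We have $M(s)\le CM(R)$, with $C$ independent of $s$, $R$ and $\e_\pm$.
\end{proposition}

\begin{proof}
Let $r_j=4^{-j}R$, $M_j=M(r_j)$ and $\omega_j=\omega(r_j)^\gamma$. Summing
geometric series on either side of $\e_\pm$ shows that
$\sum_{j\ge0}\omega_j\le C(\alpha,\gamma)$. Let $J$ be the last index with
$r_J\ge s$. For $0\le j\le J$, let $v_j$ be given by Lemma~\ref{lem.approx} with
$r=r_j$.

For $1\le j\le J$, the difference $v_j-v_{j-1}=(u-v_{j-1})-(u-v_j)$ solves
$\nabla\cdot(\overline A\nabla w)=0$ in $B_{r_j/4}$. Hence Lemma~\ref{lem.flat}
gives
\[
\norm{\nabla(v_j-v_{j-1})}_{L^\infty(B_{r_j/8})}
\le C(\omega_{j-1}M_{j-1}+\omega_jM_j).
\]
The same lemma for $v_0-\fint_{B_R}u$, with Poincar\'e's inequality for $u$,
gives $\norm{\nabla v_0}_{L^\infty(B_{R/8})}\le CM_0$. Adding these bounds,
\[
\norm{\nabla v_k}_{L^\infty(B_{r_k/8})}\le CM_0+C\sum_{j\le k}\omega_jM_j
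\qquad(0\le k\le J).
\]
Now apply \eqref{Cacc} to $u-v_k(0)$ in $B_{r_k/8}$:
\[
M_{k+2}\le\frac C{r_k}\norm{u-v_k}_{r_k/8}
+C\norm{\nabla v_k}_{L^\infty(B_{r_k/8})}+CN
\le CM_0+C\sum_{j\le k}\omega_jM_j .
\]
Since also $M_1\le2^dM_0$, there is $C_1\ge1$ such that
\[
M_k\le T_k:=C_1M_0+C_1\sum_{j<k}\omega_jM_j\qquad(0\le k\le J).
\]
Then $T_{k+1}\le(1+C_1\omega_k)T_k$, and therefore
\[
M(s)\le2^dM_J\le2^dC_1\exp\Big(C_1\sum_j\omega_j\Big)M_0\le CM(R).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Lip}]
Let $r_*=\e_-$, $\e_+$ or $0$ in parts (i), (ii) and (iii), respectively. In
each part, $\e_\pm>r_*$ implies $A_\pm\in C^\alpha$. We prove \eqref{Lip} for
all $r>r_*$. It is trivial for $r\ge R_0$, so let $r_*<r<R_0$.

The points $\e_+$ and $\e_-$ cut $[r,R_0]$ into at most three intervals $[s,R]$.
On each of them, and for each sign, either $\e_\pm\le s$ or $\e_\pm\ge R>r_*$.
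Thus (H) or (F) holds. At most three applications of
Proposition~\ref{prop.sum} give
\[
M(r)\le CM(R_0)\le C\big(\norm{\nabla u}_{L^2(\Omega)}+N\big).
\]
This proves (i) and (ii). For (iii), let $r\to0$ at each Lebesgue point
$x_0\in B_{1/2}$ of $|\nabla u|^2$.
\end{proof}

\section{Schauder theory}

The other result of \cite{Zh20}, Theorem 1.1 there, now follows quickly. We
include it for completeness. Once the gradient is bounded, the argument is
essentially that of \cite{Dong12}.

\begin{theorem}
Let $k\ge1$, let $S$ be $C^{k,\alpha}$ and let $g\in C^{k-1,\alpha}(S)$. Let $A$
be elliptic, and let $A$ and $h$ be $C^{k-1,\alpha}$ in each of
$\overline{\Omega_\pm}$. If $u$ is a weak solution of \eqref{TP} with $A$ in
place of $A^\e$, then
\[
\sum_\pm\norm{u}_{C^{k,\alpha}(\overline{B_{1/2}\cap\Omega_\pm})}\le CE,\qquad
E=\norm{u}_{L^2(\Omega)}+\sum_\pm\norm{h}_{C^{k-1,\alpha}(\Omega_\pm)}
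+\norm{g}_{C^{k-1,\alpha}(S)}.
\]
Here $C$ depends only on $d,m,\Lambda,k,\alpha$, the $C^{k,\alpha}$ character of
$S$ and the $C^{k-1,\alpha}$ norms of the two pieces of $A$.
\end{theorem}

\begin{proof}
The claim is local. By \eqref{def.f} and the substitution
$x_d\mapsto x_d-\psi(x')$, neither of which is needed away from $S$, we may
assume that $\nabla\cdot(A\nabla u-f)=0$ in a ball centered at $0$. Here $A$ and
$f$ are piecewise $C^{k-1,\alpha}$, meaning $C^{k-1,\alpha}$ on each side of
$\{x_d=0\}$. All estimates below hold in smaller concentric balls. Put
$F=A\nabla u-f$ and $U=(\nabla'u,F_d)$. By the algebraic identity
\eqref{normal}, it suffices to bound $U$ in piecewise $C^{k-1,\alpha}$.

Let $k=1$. Extend the pieces $A_\pm,f_\pm$ by even reflection. Around every
point, \eqref{local} and \eqref{slab} hold with $N=CE$ and $K=0$.
Proposition~\ref{prop.sum}, with $\e_\pm=1$ and both media frozen, and
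\eqref{Cacc} give $|\nabla u|\le CE$.

In a small ball $B_r(x)$, let $v\in u+H_0^1(B_r(x);\R^m)$ solve the system with
$A_\pm,f_\pm$ replaced by $A_\pm(x),f_\pm(x)$. Define $V$ as in the proof of
Lemma~\ref{lem.flat}. The energy estimate gives
$\norm{\nabla(u-v)}_{x,r}\le Cr^\alpha E$, and hence
$\norm{U-V}_{x,r}\le Cr^\alpha E$. By \eqref{DV},
$|\nabla V|\le C|\nabla\nabla'v|$. Lemma~\ref{lem.flat}, applied in $B_{r/2}(x)$
to the homogeneous solutions $\partial_iv-c_i$ with $i<d$ and $c_i$ constant,
then yields
\[
\norm{\nabla V}_{L^\infty(B_{r/4}(x))}\le Cr^{-1}\inf_c\norm{V-c}_{x,r}.
\]
Thus $\Theta(r)=\inf_c\norm{U-c}_{x,r}$ satisfies
\[
\Theta(\theta r)\le C\theta\,\Theta(r)+C\theta^{-d/2}r^\alpha E
\qquad(0<\theta\le1/4).
\]
Fix $\theta$ with $C\theta\le\theta^\alpha/2$ and iterate to get
$\Theta(r)\le Cr^\alpha E$, uniformly in $x$. By Campanato's characterization of
H\"older spaces \cite[Chapter III]{Gi83}, $\norm{U}_{C^\alpha}\le CE$.

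Let $k\ge2$ and assume the result for $k-1$. If $\Delta$ is a difference
quotient with step $\tau e_i$, $i<d$, then $\Delta u$ solves the system with
source $\Delta f-(\Delta A)\nabla u(\cdot+\tau e_i)$. By the case $k-1$, this
source is bounded by $CE$ in piecewise $C^{k-2,\alpha}$. Apply the case $k-1$ to
$\Delta u$ and let $\tau\to0$. This bounds $\nabla\nabla'u$, and hence
$\nabla'F$, in piecewise $C^{k-2,\alpha}$. Since
$\partial_dF_d=-\sum_{i<d}\partial_iF_i$, the same bound holds for $\nabla U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM17} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat, \emph{The additive
structure of elliptic homogenization}, Invent. Math. \textbf{208} (2017),
999--1154.

\bibitem{AS16} S.~Armstrong and C.~Smart, \emph{Quantitative stochastic
homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{49} (2016), 423--481.

\bibitem{AL87} M.~Avellaneda and F.~Lin, \emph{Compactness methods in the theory
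of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

\bibitem{CSS20} L.~A.~Caffarelli, M.~Soria-Carro and P.~R.~Stinga,
\emph{Regularity for $C^{1,\alpha}$ interface transmission problems},
arXiv:2004.07322.

\bibitem{CKV86} M.~Chipot, D.~Kinderlehrer and G.~Vergara Caffarelli,
\emph{Smoothness of linear laminates}, Arch. Ration. Mech. Anal. \textbf{96}
(1986), 81--96.

\bibitem{Dong12} H.~Dong, \emph{Gradient estimates for parabolic and elliptic
systems from linear laminates}, Arch. Ration. Mech. Anal. \textbf{205} (2012),
119--149.

\bibitem{Dong20} H.~Dong, \emph{A simple proof of regularity for $C^{1,\alpha}$
interface transmission problems}, arXiv:2004.09365.

\bibitem{Gi83} M.~Giaquinta, \emph{Multiple integrals in the calculus of
variations and nonlinear elliptic systems}, Ann. of Math. Stud. 105, Princeton
University Press, 1983.

\bibitem{Jo19} M.~Josien, \emph{Some quantitative homogenization results in a
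simple case of interface}, Comm. Partial Differential Equations \textbf{44}
(2019), 907--939.

\bibitem{JR19} M.~Josien and C.~Raithel, \emph{Quantitative homogenization for
the case of an interface between two heterogeneous media}, arXiv:1912.00724.

\bibitem{LN03} Y.~Li and L.~Nirenberg, \emph{Estimates for elliptic systems from
composite material}, Comm. Pure Appl. Math. \textbf{56} (2003), 892--925.

\bibitem{LV00} Y.~Li and M.~Vogelius, \emph{Gradient estimates for solutions to
divergence form elliptic equations with discontinuous coefficients}, Arch.
Ration. Mech. Anal. \textbf{153} (2000), 91--151.

\bibitem{Me63} N.~G.~Meyers, \emph{An $L^p$-estimate for the gradient of
solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup.
Pisa (3) \textbf{17} (1963), 189--206.

\bibitem{MT97} F.~Murat and L.~Tartar, \emph{H-convergence}, in Topics in the
mathematical modelling of composite materials, Birkh\"auser, 1997, 21--43.

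\bibitem{NWXZ26} W.~Niu, Y.~Wang, Y.~Xu and J.~Zhuge, \emph{Quantitative
estimates in quasiperiodic elliptic homogenization with arbitrary frequencies},
arXiv:2611.39294.

\bibitem{Sh17} Z.~Shen, \emph{Boundary estimates in elliptic homogenization},
Anal. PDE \textbf{10} (2017), 653--694.

\bibitem{Wa06} X.-J.~Wang, \emph{Schauder estimates for elliptic and parabolic
equations}, Chinese Ann. Math. Ser. B \textbf{27} (2006), 637--642.

\bibitem{Zh20} J.~Zhuge, \emph{Regularity of a transmission problem and periodic
homogenization}, J. Math. Pures Appl. \textbf{153} (2021), 213--247;
arXiv:2008.06797.

\end{thebibliography}

\end{document}
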